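\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\nH}{\mathsf{H}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\ba}{\bar{\alpha}}

\begin{document}
\title{Optimal Precoding for the Network MIMO Channel With Distributed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ transmitters (TXs) which share the data of $K$ users but not their channel state information (CSI): TX~$j$ knows the channel of user~$i$ with an error variance of order $P^{-\alpha_i^{(j)}}$. De Kerret and Gesbert showed that conventional Zero Forcing (ZF) achieves $K\min_{i,j}\alpha_i^{(j)}$ Degrees of Freedom (DoFs), and they proposed several better precoders. We determine the optimal DoF region over all distributed linear precoders with single user decoding, for every $K$ and every matrix $(\alpha_i^{(j)})$. It is achieved by a layered ZF precoder in which the accuracies of different TXs add up. For instance, all $K$ DoFs are achievable when each TX knows a different user with only half of the usual accuracy and the other users with full accuracy. We then allow arbitrary coding schemes and give a necessary and sufficient condition for achieving $K$ DoFs. With Gaussian estimation errors and fast fading, we also characterize the matrices for which the centralized DoF region is achieved and, when the accuracy depends only on the TX, we find the exact threshold up to which the centralized sum DoF is achieved.
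\end{abstract}

\section{Introduction}
In a network MIMO channel, distant transmitters (TXs) serve their receivers (RXs) as one antenna array. The data can be routed to all the TXs in advance, whereas the channel state information (CSI) has to be acquired and exchanged quickly. Each TX is then left with an estimate of its own. This is the distributed CSI (DCSI)-MIMO channel of \cite{ZG,dKG}.

Extending Jindal's analysis of the Broadcast Channel (BC) \cite{Jindal}, de Kerret and Gesbert \cite{dKG} proved that the worst estimate in the network dictates the Degrees of Freedom (DoFs) of conventional Zero Forcing (ZF) at every user. Their Active-Passive (AP) ZF removes this loss for two users, and the two-user case was later extended to unequal pathloss \cite{BazcoWCL} and to multiple antennas \cite{BazcoMIMO}. For more users, sufficient CSI allocations are given in \cite{Spatial}, the rate gap of decentralized ZF is studied in \cite{BazcoRate}, and optimality conditions for a mean square error criterion are given in \cite{Miretti}. The closest work on arbitrary coding schemes is \cite{BazcoTIT}. It assumes that each TX knows all the users equally well, and it achieves the centralized sum DoF when the CSI is weak enough.

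Two questions remain: \emph{What is the best distributed precoder for an arbitrary CSI configuration?} and \emph{For which configurations is the loss due to distributed CSI avoidable?} Our contributions are the following.
\begin{itemize}
\item We solve the precoding problem of \cite{dKG} in terms of DoFs, for all $K$ and all CSI configurations (Theorem~\ref{thm:linear}).
\item We find the configurations in which some coding scheme, linear or not, achieves $K$ DoFs (Theorem~\ref{thm:full}), and those in which the whole centralized region is achieved (Theorem~\ref{thm:region}).
\item In the setting of \cite{BazcoTIT} with Gaussian errors, we find the exact range in which the centralized sum DoF is achieved (Theorem~\ref{thm:sum}).
\end{itemize}
When these conditions fail, we prove that every code suffers a loss, but we do not determine the exact size of that loss for arbitrary codes.

\emph{Notations:} Channels are row vectors and $\bm e_j$ is the $j$th coordinate vector. The vector $\bm\beta^{\setminus k}$ is $\bm\beta$ with its $k$th entry set to zero. Limits refer to $P\to\infty$, and ``w.h.p.'' means with probability tending to one. For nonnegative random variables, $F\preceq G$ means that $\Pr\{F>P^{\epsilon}G\}\to0$ for every $\epsilon>0$. We write $\rd{z}$ for entrywise rounding to the nearest Gaussian integer, and $[z]_s\triangleq\rd{P^{-s/2}z}$. Logarithms are in base~$2$.

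\section{System Model}
\subsection{Multicell MIMO}
There are $K\geq2$ single-antenna TXs and $K$ single-antenna RXs. RX~$i$ observes $y_i=\bh_i\bx+\eta_i$, where $x_j$ is sent by TX~$j$ and the average of $\E\|\bx\|^2$ over time is at most $P$. The noise samples and the entries of the $\bh_i\in\mathbb{C}^{1\times K}$ are independent standard complex Gaussian variables. The channels and their estimates are drawn independently in each fading block, whose length is fixed.

\subsection{Distributed CSI}
The CSI scaling matrix $\bm\alpha=(\alpha_i^{(j)})\in[0,1]^{K\times K}$ is known to all the nodes. We treat the two error models used in \cite{dKG}.
\begin{itemize}
\item \emph{Random Vector Quantization (RVQ).} Let $\tilde\bh_i$ be the unit-norm multiple of $\bh_i$ with positive first entry. TX~$j$ learns the codeword nearest to $\tilde\bh_i$ among $2^B$ independent vectors distributed as $\tilde\bh_i$, where $B=(\alpha_i^{(j)}+o(1))(K-1)\log P$. The $K^2$ codebooks are independent and public.
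\item \emph{Gaussian errors.} TX~$j$ learns $\bh_i+P^{-\alpha_i^{(j)}/2}\bm\delta_i^{(j)}$, where the $\bm\delta_i^{(j)}$ are independent standard Gaussian vectors.
\end{itemize}
The \emph{state} $\omega_i$ of user~$i$ consists of $\bh_i$, its $K$ estimates and their codebooks, and $\omega\triangleq(\omega_1,\ldots,\omega_K)$.

Let $\tau\geq0$ and let $\bm\xi\neq\bm0$ be a row vector independent of $\omega_i$. To \emph{resample user~$i$ along $\bm\xi$ at depth $\tau$} is to draw a conditionally independent copy $\omega_i'$ of $\omega_i$ given $\bm\xi$, the line $\bh_i+\mathbb{C}\bm\xi$, the codebooks, and the estimates with $\alpha_i^{(j)}\leq\tau$. A TX with $\alpha_i^{(j)}\leq\tau$ cannot tell $\omega_i'$ from $\omega_i$.

\begin{lemma}\label{lem:csi}
Both models have the following properties.

(a) For $\theta\in(0,1]$, there is a function $\bq_i(\theta)$ of $\bh_i$ with $\|\bq_i(\theta)-\bm g_i\|^2\preceq P^{-\theta}$, where $\bm g_i\triangleq\bh_i/h_{i1}$, which every TX with $\alpha_i^{(j)}\geq\theta$ computes correctly w.h.p.

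(b) A resampling at depth $\tau$ satisfies $P^{-\tau}\preceq\|\bh_i'-\bh_i\|^2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:csi}.
\end{IEEEproof}
Part (a) is the known device of requantizing the estimates to make them consistent \cite{BazcoRate}.

\subsection{Distributed Precoding}
A beamformer is \emph{distributed} if its $j$th entry is a measurable function of what TX~$j$ observes. As in \cite{dKG}, a \emph{linear precoder} consists of distributed beamformers $\bm t_1,\ldots,\bm t_K$ with $\sum_k\E\|\bm t_k\|^2\leq P$, and it yields the rates
\begin{equation}\label{eq:rate}
R_i=\E\log\Big(1+\frac{|\bh_i\bm t_i|^2}{1+\sum_{k\neq i}|\bh_i\bm t_k|^2}\Big).
\end{equation}
The closure of the set of limits of $(R_i/\log P)_i$ is denoted by $\cD^{\mathrm{lin}}$.

In an \emph{arbitrary code}, the sequence sent by TX~$j$ is any function of the independent uniform messages $W=(W_1,\ldots,W_K)$ and of all its observations, including future ones. The RXs know all the states. We denote the resulting DoF region by $\cD$ and the largest sum in it by $\DoF$. In both settings the nodes may share independent randomness, which permits time sharing. This randomness is never resampled and is omitted from the notation.

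\section{Review of the Known Results}
The main theorem of \cite{dKG} gives the sum DoF of conventional ZF. For $K\geq3$, the best scheme of that paper is AP ZF with hierarchical quantization (HQ). They achieve
\begin{equation}\label{eq:old}
\DoF^{\mathrm{cZF}}=K\min_{i,j}\alpha_i^{(j)},\qquad
\DoF^{\mathrm{HQ}}=\max_n\sum_{i=1}^K\min_{j\neq n}\alpha_i^{(j)}.
\end{equation}
If the TXs pool their estimates, user~$i$ is known with accuracy $\ba_i\triangleq\max_j\alpha_i^{(j)}$. The DoF region of such a centralized BC is \cite{DJ,PC}
\begin{equation}\label{eq:central}
\cD^{\mathrm c}\triangleq\Big\{\bm d\geq\bm0:\ \sum_{i\in\cS}d_i\leq1+\sum_{i\in\cS}\ba_i-\max_{i\in\cS}\ba_i\ \text{ for all }\cS\neq\emptyset\Big\}.
\end{equation}
Finally, call the CSI \emph{homogeneous} if $\alpha_i^{(j)}=\alpha^{(j)}$ for all $i$, with $\alpha^{(1)}\geq\dots\geq\alpha^{(K)}$. If $m<K$ TXs have the best accuracy, then by \cite{BazcoTIT} the centralized sum $1+(K-1)\alpha^{(1)}$ is achieved in the \emph{weak CSI regime}
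\begin{equation}\label{eq:weak}
\alpha^{(1)}\leq\frac{1}{1+K(K-m-1)}.
\end{equation}
These results serve for comparison and are not used in our proofs.

\section{Layered Zero Forcing with Three Users}
We begin with an example. Let $K=3$, $\alpha_i^{(i)}=1/2$, and $\alpha_i^{(j)}=1$ for $j\neq i$. The stream of user~3 has to be removed at RXs 1 and~2, although only TX~3 knows both of their channels accurately.

Write $\bar\bq_i=\bq_i(1/2)$ and $\bq_i=\bq_i(1)$. All the TXs can compute the vector $\bu_{00}$ with third entry $1$ and $\bar\bq_1\bu_{00}=\bar\bq_2\bu_{00}=0$. TXs 2 and~3 add a correction $\bu_{10}$, and TXs 1 and~3 add a correction $\bu_{01}$, where
\[
\bq_1(\bu_{00}+\bu_{10})=\bar\bq_2\bu_{10}=0,\qquad \bq_2(\bu_{00}+\bu_{01})=\bar\bq_1\bu_{01}=0.
\]
Both corrections have squared norm $\preceq P^{-1/2}$. The sum $\bu$ of the three layers satisfies
\[
\bm g_1\bu=(\bm g_1-\bq_1)(\bu_{00}+\bu_{10})+(\bm g_1-\bar\bq_1)\bu_{01},
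\]
so that $|\bh_1\bu|^2\preceq P^{-1}$, and likewise at RX~2. By symmetry, three DoFs are achieved. The gain arises because a correction is already weak, so a coarse estimate suffices to protect the other user from it.

\section{Optimal Precoding for Arbitrary Number of Users}
\subsection{Layered Zero Forcing}
Suppose that a stream is to be attenuated by the factor $P^{-\beta_i}$ at RX~$i$.

\begin{definition}\label{def:feasible}
Let $\bm\beta\in[0,1]^K$ have support $\cS$, with $|\cS|<K$. A vector $\bm\tau\in[0,\infty)^{\cS}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{l\in\cS:\ \beta_l\leq\beta_i}\tau_l<\beta_i\qquad\text{for all }i\in\cS.
\end{equation}
With $|\bm\tau|\triangleq\sum_i\tau_i$, let
\[
\cA(\bm\tau)\triangleq\{j:\alpha_i^{(j)}>\tau_i\text{ for all }i\in\cS\},\qquad
\cR(\bm\tau)\triangleq\{i:\beta_i>|\bm\tau|\}.
\]
We call $\bm\beta$ \emph{feasible} if $|\cA(\bm\tau)|\geq|\cR(\bm\tau)|$ for every admissible $\bm\tau$.
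\end{definition}

A correction which uses each channel $\bh_i$ beyond accuracy $\tau_i$ will have power at most of order $P^{-|\bm\tau|}$. The TXs in $\cA(\bm\tau)$ can compute it, and the users in $\cR(\bm\tau)$ have to be protected from it. Feasibility is a finite test, since it suffices to check $\tau_i\in\{0,\alpha_i^{(1)},\ldots,\alpha_i^{(K)}\}$.

\begin{proposition}\label{prop:ach}
If $\bm\beta$ is feasible, there is a distributed beamformer $\bu$ with $\|\bu\|\leq1$, $|\bh_i\bu|^2\preceq P^{-\beta_i}$ for all $i$, and $1\preceq|\bh_k\bu|^2$ for $k\notin\cS$.
\end{proposition}
\begin{IEEEproof}
The case $\cS=\emptyset$ is trivial. For $i\in\cS$, let $0=\theta_{i,0}<\dots<\theta_{i,L_i}=\beta_i$ list $0$, $\beta_i$ and the values $\alpha_i^{(j)}$ between them, and put $\bq_{i,l}=\bq_i(\theta_{i,l})$ for $l\geq1$. For a multi-index $\bm m$ with $0\leq m_i<L_i$, let $\bm\tau(\bm m)=(\theta_{i,m_i})_{i\in\cS}$. We construct layers $\bu_{\bm m}$ which are supported on $\cA(\bm\tau(\bm m))$, depend only on the $\bq_{i,l}$ with $l\leq m_i+1$, and satisfy $\|\bu_{\bm m}\|^2\preceq P^{-|\bm\tau(\bm m)|}$. By Lemma~\ref{lem:csi}(a), the TXs in the support compute such a layer w.h.p.

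Let $\bm\sigma_i(\bm m)$ be the sum of the layers whose index agrees with $\bm m$ outside position $i$ and is at most $m_i$ in position $i$. We impose
\begin{equation}\label{eq:layer}
\bq_{i,m_i+1}\,\bm\sigma_i(\bm m)=0\qquad\text{for }i\in\cR(\bm\tau(\bm m)).
\end{equation}
Every square system solved below has a matrix which converges in probability to a submatrix of the matrix with rows $\bm g_i$. Its inverse is therefore bounded in probability.

For $\bm m=\bm0$, we use AP ZF: choose $|\cS|$ TXs in $\cA(\bm0)$, give one further TX the constant coefficient $1$, and solve \eqref{eq:layer}. This constant needs no CSI and is the only exception to the support condition. For $\bm m\neq\bm0$, we proceed by induction on $\sum_im_i$. Then \eqref{eq:layer} reads
\begin{equation}\label{eq:rec}
\bq_{i,m_i+1}\bu_{\bm m}=(\bq_{i,m_i}-\bq_{i,m_i+1})\,\bm\sigma_i(\bm m-\bm e_i),
\end{equation}
with right-hand side zero if $m_i=0$. The squared modulus of the right-hand side is $\preceq P^{-|\bm\tau(\bm m)|}$. If $\bm\tau(\bm m)$ is admissible, we solve \eqref{eq:rec} on $|\cR(\bm\tau(\bm m))|$ TXs of $\cA(\bm\tau(\bm m))$. Otherwise we set $\bu_{\bm m}=\bm0$. This also solves \eqref{eq:rec}. Indeed, if \eqref{eq:adm} fails for a user $l$ and $i\in\cR(\bm\tau(\bm m))$, then $\beta_l\leq|\bm\tau(\bm m)|<\beta_i$. The failed inequality thus does not involve $\tau_i$, and all the layers in $\bm\sigma_i(\bm m-\bm e_i)$ vanish.

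Let $\bu=\sum_{\bm m}\bu_{\bm m}$. Fix $i\in\cS$ and the entries of $\bm m$ other than $m_i$, and let $w=\sum_{l\neq i}\theta_{l,m_l}$. The layers with $w+\theta_{i,m_i}\geq\beta_i$ have squared norm $\preceq P^{-\beta_i}$. The others, if any, sum to some $\bm\sigma_i(\bm m)$ which satisfies \eqref{eq:layer} and has $w+\theta_{i,m_i+1}\geq\beta_i$. For it,
\[
|\bm g_i\bm\sigma_i(\bm m)|^2=|(\bm g_i-\bq_{i,m_i+1})\bm\sigma_i(\bm m)|^2\preceq P^{-\theta_{i,m_i+1}-w}\leq P^{-\beta_i}.
\]
Hence $|\bh_i\bu|^2\preceq P^{-\beta_i}$. Moreover, $\bu-\bu_{\bm0}\to\bm0$ in probability, $\|\bu_{\bm0}\|\geq1$, and $\bu$ is independent of $\bh_k$ for $k\notin\cS$. This gives $1\preceq|\bh_k\bu|^2$. Finally, each TX clips its computed entry at modulus $\log P$ and divides it by $\sqrt K\log P$, which changes no exponent.
\end{IEEEproof}
Discarding the mixed corrections of large total depth is the principle behind Smolyak's sparse grids \cite{Smolyak}.

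\subsection{Optimality}
If $\bm\beta$ is not feasible, a distributed vector can be recovered from the interference which it causes in a few related states. Given jointly distributed copies $\omega^v$ of the state, call a family of vectors $\bu^v\in\mathbb{C}^K$ \emph{consistent} if $u_j^v=u_j^{v'}$ whenever the observations of TX~$j$ in $\omega^v$ and $\omega^{v'}$ are almost surely equal.

\begin{proposition}\label{prop:id}
Let $\bm\tau$ be admissible for $\bm\beta$, with $|\cA(\bm\tau)|<|\cR(\bm\tau)|$. Let $\gamma>0$ be the smallest slack in the inequalities \eqref{eq:adm} and $|\bm\tau|<\beta_i$, $i\in\cR(\bm\tau)$. For each $j$, there are at most $K2^K$ copies $\omega^v$ of the state, including $\omega^0=\omega$, and functions $c_{v,i}$ of these copies, such that every consistent family satisfies
\begin{equation}\label{eq:id}
u_j^0=\sum_v\sum_{i\in\cS}c_{v,i}\,\bh_i^v\bu^v,\qquad |c_{v,i}|^2\preceq P^{\beta_i-\gamma}.
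\end{equation}
Moreover, $\Pr\{\omega^v\in\mathcal E\text{ for all }v\}\geq\Pr\{\omega\in\mathcal E\}^N$ for every event $\mathcal E$, where $N$ depends only on $K$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:id}.
\end{IEEEproof}

\begin{theorem}\label{thm:linear}
For every $K$ and $\bm\alpha$, and in both CSI models, $\cD^{\mathrm{lin}}$ is the closed convex hull of the tuples $\bm d\geq\bm0$ such that
\begin{equation}\label{eq:lin}
d_i\leq\Big(p_i-\max_{k\neq i}\,(p_k-\beta_{k,i})^+\Big)^+,\qquad i=1,\ldots,K,
\end{equation}
for some $\bm p\in[0,1]^K$ and some feasible vectors $\bm\beta_1,\ldots,\bm\beta_K$ with $\beta_{k,k}=0$.
\end{theorem}
\begin{IEEEproof}
For achievability, take $\bm t_k=\sqrt{P^{p_k}/K}\,\bu_k$, with $\bu_k$ given by Proposition~\ref{prop:ach}, and use time sharing.

Conversely, consider any linear precoders. Let $p_k$ and $\beta_{k,i}$, $i\neq k$, be the random variables
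\[
\frac{\log\|\bm t_k\|^2}{\log P}\qquad\text{and}\qquad\frac{\log(\|\bm t_k\|^2/|\bh_i\bm t_k|^2)}{\log P},
\]
clipped to $[0,1]$. Put $\beta_{k,k}=0$, and put $\bm\beta_k=\bm0$ unless $1\leq\|\bm t_k\|^2\leq P^2$. Along a subsequence, these variables converge jointly in law. By the power constraint, the logarithm in \eqref{eq:rate} divided by $\log P$ has a bounded second moment, and it is at most the right-hand side of \eqref{eq:lin} plus a term tending to zero in probability. It is thus enough to show that the limit law of $\bm\beta_k$ is supported on feasible vectors.

Suppose that its support contains an infeasible $\bm\beta$, and take $\gamma$ from Proposition~\ref{prop:id}. By the pigeonhole principle, there are $p$ and $j$ such that, along a subsequence, the event $\mathcal E$ defined by
\[
|t_{k,j}|^2\geq P^p/K,\qquad\|\bm t_k\|^2\leq P^{p+\gamma/4},\qquad|\bh_i\bm t_k|^2\leq P^{-\beta_i+\gamma/2}\|\bm t_k\|^2\ \ (i\in\cS)
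\]
has probability bounded away from zero. The same then holds for the event that all the copies lie in $\mathcal E$. On that event, \eqref{eq:id} applied to the consistent family $\bm t_k(\omega^v)$ gives $P^p\preceq P^{p-\gamma/4}$, a contradiction.
\end{IEEEproof}

\subsection{Discussion of the Results}
A closed form is obtained when all the attenuations are equal. Let
\begin{equation}\label{eq:star}
\alpha^\star\triangleq\min_{j\neq j'}\ \min\Big\{\min_i\max\big(\alpha_i^{(j)},\alpha_i^{(j')}\big),\ \min_{i\neq i'}\big(\alpha_i^{(j)}+\alpha_{i'}^{(j')}\big)\Big\}.
\end{equation}
\begin{corollary}\label{cor:star}
For $K\geq3$, the vectors $d\,\bm1^{\setminus k}$, $k=1,\ldots,K$, are all feasible if and only if $d\leq\alpha^\star$. In particular, layered ZF achieves $K\alpha^\star$ DoFs.
\end{corollary}
\begin{IEEEproof}
Here $\bm\tau$ is admissible if and only if $|\bm\tau|<d$, and then $|\cR(\bm\tau)|=K-1$. Over all $k$, the smallest $|\bm\tau|$ which excludes two TXs from $\cA(\bm\tau)$ is $\alpha^\star$.
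\end{IEEEproof}

If $\alpha_i^{(i)}=1/2$ and all the other coefficients equal one, the two values in \eqref{eq:old} are $K/2$ and $(K+1)/2$, whereas $K\alpha^\star=K$.

More generally, taking $\bm p=\bm1$ shows that $\bm d$ is achievable whenever all the $\bm d^{\setminus k}$ are feasible. This holds for $d_i=\min_{j\neq n}\alpha_i^{(j)}$, because an admissible $\bm\tau$ has $\tau_i<d_i$. Thus $\DoF^{\mathrm{HQ}}$ is always reached, without hierarchical codebooks.

\section{CSI Required by Arbitrary Coding Schemes}
Layered ZF can be combined with rate splitting \cite{PC}. Suppose that $\bm b^{\setminus k}$ is feasible whenever $b_k>0$. Send these streams with power $P^p$, and let TX~1 superimpose a codeword with power of order $P$, which every RX decodes first. This achieves every $\bm d\geq\bm0$ with
\begin{equation}\label{eq:rs}
\sum_i\big(d_i-\min(p,b_i)\big)^+\leq1-p.
\end{equation}
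The next two theorems show that no scheme reaches $K$ DoFs, or the region $\cD^{\mathrm c}$, with less CSI than this one.

\subsection{Full Number of DoFs}
\begin{theorem}\label{thm:full}
Let $K\geq3$. In both CSI models and for every fading block length,
\[
1+(K-1)\alpha^\star\leq\DoF\leq K-\frac{1-\alpha^\star}{K^22^K}.
\]
Hence $\DoF=K$ if and only if $\alpha^\star=1$.
\end{theorem}
\begin{IEEEproof}
The lower bound is \eqref{eq:rs} with $p=b_i=\alpha^\star$. The upper bound is proved in Appendix~\ref{app:full}.
\end{IEEEproof}

\subsection{Centralized DoF Region}
In the rest of this section, the errors are Gaussian and the fading blocks have length one, as in \cite{BazcoTIT}. Order the users so that $\ba_1\geq\dots\geq\ba_K$, and let $\bm b\triangleq(\ba_2,\ba_2,\ba_3,\ldots,\ba_K)$.

\begin{theorem}\label{thm:region}
For every $K$ and $\bm\alpha$, we have $\cD\subseteq\cD^{\mathrm c}$, with equality if and only if $\bm b^{\setminus k}$ is feasible for every $k$ with $b_k>0$.
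\end{theorem}
\begin{IEEEproof}
The region \eqref{eq:central} is unchanged if $\ba_i$ is replaced by $b_i$. Given $\bm d\in\cD^{\mathrm c}$, let $p=\max_i\min(d_i,b_i)$ be attained at $i_0$. The constraint for $\cS=\{i_0\}\cup\{i:d_i>b_i\}$ gives $\sum_i(d_i-b_i)^+\leq1-p$, which is \eqref{eq:rs}. The condition is thus sufficient. The inclusion and the necessity are proved in Appendices~\ref{app:copy} and~\ref{app:region}.
\end{IEEEproof}
For $K=2$ the condition always holds, in agreement with the two-user result of \cite{dKG}.

\subsection{Centralized Sum DoF}
A part of the boundary of $\cD^{\mathrm c}$ may be achievable when the whole region is not. For homogeneous CSI, we determine exactly which tuples of maximal sum survive.

\begin{theorem}\label{thm:sum}
Let the CSI be homogeneous and let $\Lambda\triangleq\sum_{j=2}^{K-1}(\alpha^{(1)}-\alpha^{(j)})$. A tuple with sum $1+(K-1)\alpha^{(1)}$ belongs to $\cD$ if and only if $d_k\geq\alpha^{(1)}+\Lambda$ for all $k$. Consequently,
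\begin{equation}\label{eq:threshold}
\DoF=1+(K-1)\alpha^{(1)}\quad\Longleftrightarrow\quad\alpha^{(1)}+K\Lambda\leq1.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sum}.
\end{IEEEproof}
If $m$ TXs have accuracy $\alpha^{(1)}$ and the others have accuracy zero, \eqref{eq:threshold} becomes \eqref{eq:weak}. The weak CSI regime of \cite{BazcoTIT} is therefore the largest possible in that case, and \eqref{eq:threshold} shows how partially informed TXs enlarge it. Our scheme refines the one of \cite{BazcoTIT}. For $K=3$, we believe that the sufficiency of \eqref{eq:threshold} goes back to \cite{Asilomar}, and we do not claim it. The main new point is the converse.

\section{Conclusion}
We have found the optimal DoF region of distributed linear precoding for every CSI scaling matrix. The same counting condition decides whether arbitrary codes can achieve $K$ DoFs or the centralized region, and for homogeneous CSI we have located the exact threshold for the centralized sum DoF.

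We have not determined the region $\cD$ when these conditions fail, even for $K=3$. The extension of Theorem~\ref{thm:sum} to arbitrary matrices, and of Theorems~\ref{thm:region} and~\ref{thm:sum} to RVQ and to longer fading blocks, is also left open.

\appendices
\section{Proof of Lemma~\ref{lem:csi}}\label{app:csi}
For RVQ, let $r_1<r_2$ be the distances from $\tilde\bh_i$ to the two nearest codewords of TX~$j$. Given $\tilde\bh_i$, a codeword lies within distance $r$ with probability $(c+o(1))r^{2K-2}$ as $r\to0$, where $c>0$ almost surely. As $B\to\infty$, the pair $2^{B/(2K-2)}(r_1,r_2)$ therefore converges in law to the first two points of a Poisson process, which are distinct. It follows that
\begin{equation}\label{eq:rvq}
r_1^2\preceq P^{-\alpha_i^{(j)}}\preceq(r_2-r_1)^2.
\end{equation}
For bounded $B$ this is immediate, with $r_2=\infty$ if there is one codeword.

(a) In both models, a TX with $\alpha_i^{(j)}\geq\theta$ estimates $\bm g_i$ with squared error $\preceq P^{-\theta}$. Choose $\delta=\delta(P)\to0$ so slowly that $P^\delta\to\infty$ and all these errors are at most $P^{-\theta/2+\delta}$ w.h.p. Define $\bq_i(\theta)$ by rounding the last $K-1$ entries of $\bm g_i$ to a grid of step $P^{-\theta/2+2\delta}$. These entries have a fixed density, so their position inside the grid cell is asymptotically uniform. W.h.p., all the estimates then lie in the same cell as $\bm g_i$.

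(b) With Gaussian errors, $\bh_i$ is Gaussian given the retained estimates, with covariance $\sigma^2\mathbf I$ and $\sigma^{-2}\leq(K+1)P^\tau$. The step along the line is then complex Gaussian with variance $2\sigma^2$.

For RVQ, let $r=P^{-\tau/2-\epsilon}$. The map $\bh_i\mapsto\tilde\bh_i$ is locally Lipschitz where $h_{i1}\neq0$. By \eqref{eq:rvq}, w.h.p. all the channels within distance $r$ of $\bh_i$ give the same retained estimates. The conditional density of $\bh_i'$ on the line is then proportional to the Gaussian density on the disc of radius $r$ around $\bh_i$, and so it is w.h.p. constant there up to a factor~$2$. The concentric disc of radius $rP^{-\epsilon}$ thus has conditional probability at most $2P^{-2\epsilon}$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:id}}\label{app:id}
\textbf{Cubes:} Take an ordered list of users of $\cS$, relabeled $1,\ldots,m$, and a starting index $j$. Put $\bm\xi_0=\bm e_j^{\mathrm T}$. For $l=1,\ldots,m$, resample user~$l$ along $\bm\xi_{l-1}$ at depth $\tau_l$, and write
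\[
\bm\xi_l\triangleq\bh_l'=\bh_l+\zeta_l\bm\xi_{l-1}.
\]
By Lemma~\ref{lem:csi}(b), $|\zeta_l|^{-2}\preceq P^{\tau_l}$. For $v\in\{0,1\}^m$, let $\omega^v$ use $\omega_l'$ if $v_l=1$ and $\omega_l$ otherwise. Given the earlier pairs, $\omega_l$ and $\omega_l'$ both have the original law, so each $\omega^v$ is distributed as $\omega$. They are also conditionally independent and identically distributed given the retained variables. The Cauchy--Schwarz inequality, applied for $l=m,\ldots,1$ as for box norms \cite{Gowers}, gives
\begin{equation}\label{eq:box}
\E\prod_vf(\omega^v)\geq(\E f(\omega))^{2^m}
\end{equation}
for every $f\geq0$. Here $f$ may also depend on variables independent of the resampled pairs.

For a function $F$ of $v$, let $D_lF=(F|_{v_l=1}-F|_{v_l=0})/\zeta_l$. For any family $(\bu^v)$, put $\bm\psi_0=\bu$ and $\bm\psi_l=D_l\cdots D_1\bu$. The product rule gives
\[
D_l\cdots D_1(\bh_l\bu)=\bm\xi_l\bm\psi_l+\bm\xi_{l-1}\bm\psi_{l-1}|_{v_l=0},
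\]
and hence, by induction,
\begin{equation}\label{eq:cube}
\bm\xi_l\bm\psi_l=(-1)^lu_j|_{v_1=\dots=v_l=0}+\sum_{i=1}^l(-1)^{l-i}D_i\cdots D_1(\bh_i\bu)|_{v_{i+1}=\dots=v_l=0}.
\end{equation}

\textbf{Derivation of the identity:} Write $\cA=\cA(\bm\tau)$, $\cR=\cR(\bm\tau)$ and $r=|\cR|$. Call an expression \emph{small} if, on consistent families, it has the form of the right-hand side of \eqref{eq:id}. Linear combinations of small expressions with coefficients of modulus $\preceq1$ are small.

Build a first cube, starting from $j$, on the users of $\cS\setminus\cR$ in nondecreasing order of $\beta_i$. Let $\bm w$ be the last difference $\bm\psi_m$, so that $\bm w=\bu$ if $\cS=\cR$. By \eqref{eq:adm}, the sum in \eqref{eq:cube} is small. It thus suffices to show that every entry $w_{j'}$ is small.

We regard $\bm w$ as depending on the states of the users in $\cR$, which are independent of the pairs in the first cube. For $i\in\cR$, the expression $\bh_i\bm w$ is an iterated difference of $\bh_i\bu$. Since $|\bm\tau|\leq\beta_i-\gamma$, it is small, and it stays small after at most one further difference in each user of $\cR$. There are three cases.

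\emph{1) $\alpha_i^{(j')}\leq\tau_i$ for some $i\in\cS\setminus\cR$.} Then $w_{j'}=0$ by consistency.

\emph{2) $\alpha_i^{(j')}\leq\tau_i$ for some $i\in\cR$.} Build a second cube on $\cR$, starting from $j'$, with this user placed last. Combine each of its vertices with each vertex of the first cube, and use \eqref{eq:cube} for the second cube with $\bm w$ in place of $\bu$. For $l<r$, apply $D_r\cdots D_{l+1}$ to \eqref{eq:cube}. Since $D_rw_{j'}=0$, we find that $\bm\xi_l\bm\psi_r$ is small.

The vector $\bm\psi_r$ contains a difference in every user of $\cS$, so by consistency it is supported on $\cA$. As $|\cA|<r$, we can solve for it using $\bm\xi_1,\ldots,\bm\xi_{|\cA|}$, whose restrictions to $\cA$ form a standard Gaussian matrix. Hence $\bm\psi_r$ is small. Now \eqref{eq:cube} with $l=r$ shows that $w_{j'}$ is small.

\emph{3) $j'\in\cA$.} The entries of $\bm w$ outside $\cA$ are small, and so is $\bh_i\bm w$ for $i\in\cR$. Solving $|\cA|$ of these equations shows that the entries in $\cA$ are small.

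\textbf{Probability bound:} We draw the at most $K$ second cubes conditionally independently given the states of the users in $\cR$. Let $\mathcal E_1$ be the event that all the vertices of the first cube lie in $\mathcal E$. By \eqref{eq:box}, $\Pr(\mathcal E_1)\geq\Pr(\mathcal E)^{2^K}$. Add the second cubes one at a time. Let $f$ be the probability, given $\omega$ and the first cube, that all the copies built so far lie in $\mathcal E$. Then $f\leq1_{\mathcal E_1}$. After one more cube is added, the probability that all the copies lie in $\mathcal E$ is
\[
\E\Big[f(\omega)\prod_{v\neq0}1_{\mathcal E_1}(\omega^v)\Big]\geq\E\prod_vf(\omega^v)\geq(\E f)^{2^r}.
\]
Repeating this at most $K$ times proves the bound. \hfill$\blacksquare$

\section{Proof of the Upper Bound in Theorem~\ref{thm:full}}\label{app:full}
The following conventions hold in all the remaining converses. For $\bm d\in\cD$, choose powers $P\to\infty$ and codes of lengths $n=n(P)$ with vanishing error probability and $R_i/\log P\to d_i$. All limits are taken along one free ultrafilter on this sequence, so that bounded quantities converge. Let $\Omega$ collect all the states and the shared randomness, and define
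\[
\nH(\cdot|\cdot)\triangleq\lim\frac{H(\cdot|\cdot,\Omega)}{n\log P}.
\]
We say that $F$ \emph{determines} $G$ if $\nH(G|F)=0$. Inside entropies, a signal stands for its whole sequence. Elsewhere it is evaluated at an independent uniform time $t$. We write $W_T=(W_i)_{i\in T}$ and $W_{-k}=(W_i)_{i\neq k}$.

\begin{lemma}\label{lem:round}
Let $z$ be a scalar signal with $\E\log^2(2+|z|^2)=O(\log^2P)$. Let $\hat z_1,\hat z_2$ be computable from the conditioning variables, and suppose that $\min_l|z-\hat z_l|^2\preceq P^\nu$ for a random $\nu\geq0$. Then the normalized conditional entropy of $\rd z$ is at most $\lim\E\nu$.
\end{lemma}
\begin{IEEEproof}
At each time, indicate which of $0,\rd{\hat z_1},\rd{\hat z_2}$ is closest to $\rd z$, and encode the difference $e$ with a prefix code of length $(1+\epsilon)\log(1+|e|^2)+O_\epsilon(1)$. The event $\min_l|z-\hat z_l|^2>P^{\nu+\epsilon}$ contributes $o(\log P)$ to the mean length, by the Cauchy--Schwarz inequality. Let $\epsilon\to0$.
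\end{IEEEproof}
The power constraint gives the moment condition for all the signals below, and we use the lemma for routine rounding steps without comment. In particular, $V_i\triangleq\rd{\bh_i\bx}$ satisfies $\nH(V_i)\leq1$, $\nH(V_i|[V_i]_s)\leq s$ and $\nH([V_i]_s|[\bx]_p)\leq(p-s)^+$ for $s,p\geq0$. Since $y_i-V_i$ has bounded variance, $I(W_i;y_i|V_i,\Omega)=O(n)$. By Fano's inequality, $V_i$ determines $W_i$, so that
\begin{equation}\label{eq:fano}
\nH(V_i|W_T)=d_i+\nH(V_i|W_i,W_T),\qquad i\notin T.
\end{equation}

\begin{lemma}\label{lem:ent}
Let $\bm\beta$ and $\gamma$ be as in Proposition~\ref{prop:id}, and let $p\geq\max_i\beta_i$. For every $T$,
\[
\nH([\bx]_{p-\gamma}|W_T)\leq K^22^K\sum_{i\in\cS}\nH([V_i]_{p-\beta_i}|W_T).
\]
\end{lemma}
\begin{IEEEproof}
Fix $j$ and draw the copies of Proposition~\ref{prop:id} independently in each fading block. Run the encoders on each copy of the state sequence with the same messages. At each time, the inputs $\bx^v$ form a consistent family. Replacing $\bh_i^v\bx^v$ by $P^{(p-\beta_i)/2}[V_i^v]_{p-\beta_i}$ in \eqref{eq:id} gives $x_j$ with squared error $\preceq P^{p-\gamma}$. Hence these rounded outputs determine $[x_j]_{p-\gamma}$, given all the copies. The copies are independent of $W$, so each rounded output has the same conditional entropy as in the original system. Sum over $v$, $i$ and $j$.
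\end{IEEEproof}

Now let $\alpha^\star<1$. By the proof of Corollary~\ref{cor:star}, Lemma~\ref{lem:ent} applies for some $k$ with $\bm\beta=\bm1^{\setminus k}$, $p=1$ and $\gamma=1-\alpha^\star$. By \eqref{eq:fano}, $\nH(V_i|W_{-k})\leq1-d_i$ for $i\neq k$. Therefore
\[
d_k\leq\nH(V_k|W_{-k})\leq\alpha^\star+K^22^K\sum_{i\neq k}(1-d_i),
\]
which implies $1-\alpha^\star\leq K^22^K(K-\sum_id_i)$. \hfill$\blacksquare$

\section{Some Results on Aligned Images}\label{app:copy}
From now on, the errors are Gaussian and the blocks have length one. Given all the estimates, the $\bh_i(t)$ are independent Gaussian vectors with covariance $\sigma_i^2\mathbf I$, where $P^{\ba_i}\leq\sigma_i^{-2}\leq(K+1)P^{\ba_i}$.

Fix $i$ and $T$. Let $W'$ be a conditionally independent copy of $W$ given $(V_i,W_T,\Omega)$, and let primes denote the signals generated by $W'$. Put
\[
\bm\Delta=\bx-\bx',\qquad\lambda=\frac{(\log\|\bm\Delta\|^2)^+}{\log P}.
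\]
Let $\Omega^-$ be $\Omega$ without the sequence $\bh_i$, but with its estimates. Define $\nH^-$ like $\nH$, with $\Omega^-$ in place of $\Omega$. For functions of $(W,\Omega^-)$, or of $(W',\Omega^-)$, the two entropies agree.

\begin{lemma}\label{lem:copy}
For $s>0$, and for $\bm f=\bh_k$ with $k\neq i$ or $\bm f=\bm e_j^{\mathrm T}$,
\begin{align}
\nH^-(W'|W)&\geq\nH(W|V_i,W_T)+\lim\E(\lambda-\ba_i)^+,\label{eq:copy}\\
\nH(V_i|W_T)&\geq\nH([\bm f\bx]_{\ba_i}|W_T),\label{eq:ais}\\
\nH(V_i|[V_i]_s,W_T)&\geq s\lim\Pr\{\lambda\geq s+\ba_i\}.\label{eq:slice}
\end{align}
\end{lemma}
Inequality \eqref{eq:ais} is the aligned images bound of Davoodi and Jafar \cite{DJ}, which we rederive for our model. The proof of \eqref{eq:slice} adapts the averaging argument used for projection theorems \cite{Kaufman}.

\begin{IEEEproof}
We have $H(W'|W,\Omega)=H(W|V_i,W_T,\Omega)$ and
\[
H(W'|W,\Omega^-)-H(W'|W,\Omega)=I(W,W';\bh_i|\Omega^-).
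\]
Given $(W,W',\Omega^-)$, the channel sequence lies in the set where $|\bh_i(t)\bm\Delta(t)|\leq\sqrt2$ for all $t$. Given $\Omega^-$ alone, this set has probability at most $\prod_t\min\{1,2/(\sigma_i^2\|\bm\Delta(t)\|^2)\}$. The mutual information is at least the expectation of minus the logarithm of that probability. This proves \eqref{eq:copy}.

Let $F=[\bm f\bx]_{\ba_i}$. By Lemma~\ref{lem:round}, $\nH^-(F'|W)\leq\lim\E(\lambda-\ba_i)^+$. Hence
\[
\nH^-(W'|W)\leq\lim\E(\lambda-\ba_i)^++\nH(W|F,W_T).
\]
Together with \eqref{eq:copy}, this gives $\nH(W|V_i,W_T)\leq\nH(W|F,W_T)$, which is \eqref{eq:ais}.

For \eqref{eq:slice}, condition on $t$, on $W_T$, on $V_i$ at all the other times, and on all of $\Omega$ except $\bh=\bh_i(t)$. Then $\bx=\bx(t)$ has some law $\mu$ and is independent of $\bh$, whose mean we denote by $\bar\bh$. For a large enough constant $C$ depending on $K$, define
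\begin{align*}
\pi_0&=\mu\{\bm z:\rd{\bh\bm z}=V_i(t)\},\qquad\pi_1=\mu\{\bm z:[\rd{\bh\bm z}]_s=[V_i(t)]_s\},\\
\pi_2&=\mu\{\bm z:|\bh(\bm z-\bx)|\leq\sqrt2,\ P^{s+\ba_i}\leq\|\bm z-\bx\|^2\leq P^2\},\\
\pi_3&=\mu\{\bm z:|\bh(\bm z-\bx)|\leq CP^{s/2}\}.
\end{align*}
By the chain rule, the left-hand side of \eqref{eq:slice} is at least $\lim\E\log(\pi_1/\pi_0)/\log P$, and $\pi_1\geq\pi_0$. Let $\mathcal F$ be the event $P^{s+\ba_i}\leq\|\bm\Delta\|^2\leq P^2$. Since $\|\bm\Delta\|^2\leq P^2$ w.h.p., it suffices to show that
\[
1_{\mathcal F}\,\pi_0\preceq\pi_2\preceq P^{-s}\pi_3\preceq P^{-s}\pi_1.
\]
The first relation holds because $\Pr(\mathcal F|\bh,\bx)\leq\pi_2/\pi_0$. For the third, $\pi_3$ is at most the mass of a bounded number of quantization cells neighboring the cell of mass $\pi_1$. Summing over the cells gives $\E[\pi_3/\pi_1]=O(1)$.

For the second relation, split the range of $\|\bm z-\bx\|$ into $O(\log P)$ shells $[r,2r)$. For one shell, partition the space of $\bh$ into cubes $Q$ of side $P^{s/2}/r=O(\sigma_i)$. Let $M$ be the set of $\bm z$ in the shell with $|\bh(\bm z-\bx)|\leq\sqrt2$ for some $\bh\in Q$. Then $\pi_3\geq\mu(M)$ throughout $Q$, while each $\bm z\in M$ satisfies this inequality on a fraction $O(P^{-s})$ of $Q$. The contribution of the shell to $\pi_2/\pi_3$ thus has mean $O(P^{-s})$ over $Q$. W.h.p., $\bh$ lies in the ball $\|\bh-\bar\bh\|^2\leq\sigma_i^2\log P$, and on each cube meeting this ball its density varies by a factor $P^{o(1)}$. Summing over the shells and applying Markov's inequality completes the proof.
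\end{IEEEproof}

By \eqref{eq:ais}, $\nH(V_k|W_T)\leq\nH(V_i|W_T)+\ba_i$. Alternating this with \eqref{eq:fano} gives, for distinct users $i_1,\ldots,i_m$,
\begin{equation}\label{eq:chain}
\sum_{l=1}^md_{i_l}+\nH(V_{i_m}|W_{i_1},\ldots,W_{i_m})\leq1+\sum_{l<m}\ba_{i_l}.
\end{equation}
In particular, $\cD\subseteq\cD^{\mathrm c}$.

\section{Proof of the Necessity in Theorem~\ref{thm:region}}\label{app:region}
Assume that $\cD=\cD^{\mathrm c}$. We may take $K\geq3$ and $a\triangleq\ba_2>0$, since the condition holds otherwise. For $c\in\{2,3\}$, the tuple $\bm d=\bm b+(1-a)\bm e_c$ lies in $\cD^{\mathrm c}$. Consider codes achieving it, and let $U_i\triangleq[V_i]_{a-b_i}$. We shall prove that
\begin{equation}\label{eq:claim}
\nH(W_i|U_i)=0\quad\text{and}\quad\nH(U_i|W_i,W_c)=0\qquad\text{for all }i.
\end{equation}
This implies the result. Indeed, let $k\neq c$ and suppose that $\bm b^{\setminus k}$ is infeasible. Lemma~\ref{lem:ent} with $p=a$ gives $\nH([\bx]_{a-\gamma}|W_{-k})=0$. Then $b_k\leq\nH(U_k|W_{-k})\leq(b_k-\gamma)^+$, so $b_k=0$. The two choices of $c$ cover every $k$.

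We now prove \eqref{eq:claim}. We have $\nH(V_c|W_c)\leq1-d_c=a-b_c$. Together with \eqref{eq:chain} for the pair $(c,i)$, this gives
\begin{equation}\label{eq:A}
\nH(V_i|W_i,W_c)\leq a-b_i\qquad\text{for all }i.
\end{equation}
This settles \eqref{eq:claim} for $i=1,2$, where $U_i=V_i$. By \eqref{eq:ais} for user~2, it also gives
\begin{equation}\label{eq:top}
\nH([\bx]_a|W_2,W_c)=0.
\end{equation}

Let $i\geq3$, and use Lemma~\ref{lem:copy} with $T=\{3,\ldots,K\}$. We have $\nH(V_i|W_T)\leq d_2-b_i$, by \eqref{eq:fano} if $c=2$ and by \eqref{eq:A} if $c=3$. As $d_1=a$, it follows that $\nH(W|V_i,W_T)\geq a+b_i$.

On the other hand, given $W$ and $\Omega^-$, we can describe $W'$ in two steps. First describe $V_2'$, using the predictor $\bh_2\bx$. This determines $W_2'$, and then $[\bx']_a$ by \eqref{eq:top}. Next describe $V_1'$, using the predictors $\bh_1\bx$ and $P^{a/2}\bh_1[\bx']_a$. This determines $W_1'$. By Lemma~\ref{lem:round} and \eqref{eq:copy},
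\[
a+b_i+\lim\E(\lambda-b_i)^+\leq\lim\E[\lambda+\min(\lambda,a)].
\]
Since $\lambda-(\lambda-b_i)^+\leq b_i$, we obtain $\lim\E\min(\lambda,a)=a$. Letting $s$ increase to $a-b_i$ in \eqref{eq:slice} yields
\begin{equation}\label{eq:B}
\nH(V_i|U_i,W_T)\geq a-b_i,
\end{equation}
which is trivial if $a=b_i$.

As $\nH(V_i|U_i)\leq a-b_i$ and $i\in T$, \eqref{eq:B} shows that $V_i$ carries no normalized information on $W_i$ beyond $U_i$. This is the first part of \eqref{eq:claim}. If $c=3$, the second part follows by subtracting \eqref{eq:B} from \eqref{eq:A}, because $i,c\in T$. If $c=2$, then $\nH(U_i|W_2)\leq b_i=d_i$ by \eqref{eq:top}, and the second part follows because $U_i$ determines $W_i$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sum}}\label{app:sum}
Write $a=\alpha^{(1)}$ and let $\sum_kd_k=1+(K-1)a$. The case $a=0$ follows by time sharing, so let $a>0$. Let $\bm\rho_k$ be the vector with last entry $1$ such that $\bh_i\bm\rho_k=0$ for all $i\neq k$.

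\textbf{Achievability:} Let $\bm\rho_k(\theta)$ be the same vector computed from the $\bq_i(\theta)$, with $\bm\rho_k(0)=\bm e_K$. Then $\|\bm\rho_k(\theta)-\bm\rho_k\|^2\preceq P^{-\theta}$. In each channel use, user~$k$ has the following independent uniform symbols:
\begin{itemize}
\item a Gaussian integer $s_k$ with $|s_k|^2\leq P^a$;
\item Gaussian integers $s_{k,j}$ with $|s_{k,j}|^2\leq P^{a-\alpha^{(j)}}$, for $1<j<K$;
\item an index of $\lfloor(d_k-a-\Lambda)\log P\rfloor$ bits.
\end{itemize}
With $s_{k,1}=s_{k,K}=0$, define
\[
x_{k,j}=\rd{\rho_{k,j}(\alpha^{(j)})s_k}+s_{k,j},\qquad z_{k,j}=x_{k,j}-\rd{\rho_{k,j}(a)s_k}.
\]
W.h.p., TX~$j$ computes $x_{k,j}$ and TX~1 computes all the $z_{k,j}$. We have $z_{k,1}=z_{k,K}=0$ and $|z_{k,j}|^2\preceq P^{a-\alpha^{(j)}}$. Since $K\Lambda+\sum_k(d_k-a-\Lambda)=1-a$, the $z_{k,j}$ and the $K$ indices can w.h.p. be encoded in one Gaussian integer $z_0$ with $|z_0|^2\leq P^{1-a+\epsilon}$, where $0<\epsilon<a/5$.

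TX~$j$ sends $P^{-2\epsilon}\sum_kx_{k,j}$, and TX~1 adds $P^{a/2-\epsilon}z_0$. A TX stays silent if its power would exceed $P/K$, which has vanishing probability. W.h.p., RX~$k$ finds $z_0$ by rounding and subtracts the contributions of $z_0$ and of all the $z_{l,j}$. It is left with $P^{-2\epsilon}\bh_k\bm\rho_ks_k$ plus an error of squared modulus $\preceq1$. This confines $s_k$ w.h.p. to a list of size $P^{5\epsilon}$, and each candidate fixes the $s_{k,j}$ through the $z_{k,j}$.

By Fano's inequality for lists, the mutual information between the symbols of user~$k$ and its output, given the state, is at least $(d_k-5\epsilon-o(1))\log P$. Independent random outer codes achieve these rates. Let $\epsilon\to0$.

\textbf{Converse:} For $i\neq k$, apply \eqref{eq:chain} to the users other than $k$, with $i$ last. Together with \eqref{eq:ais}, this gives
\begin{equation}\label{eq:tight}
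\nH([V_k]_a|W_{-k})\leq\nH(V_i|W_{-k})\leq d_k-a.
\end{equation}
Thus $[V_k]_a$ carries at most $d_k-a$ of normalized information on $W_k$. The rest of $V_k$ has to supply the remaining $a$, and its entropy is at most $a$. Hence
\begin{equation}\label{eq:bottom}
\nH(V_k|[V_k]_a,W_k)=0\qquad\text{for every }k.
\end{equation}

Fix $k$ and $i\neq k$. From here on, all the entropies are also conditioned on $W_{-k}$. By \eqref{eq:bottom} for user~$i$ and \eqref{eq:slice} for arbitrarily small $s$, we have $\|\bx-\bx'\|^2\preceq P^a$. Since $W'$ is conditionally independent of $W$, Lemma~\ref{lem:round} gives
\[
\nH([\bx]_a|V_i)=\nH([\bx]_a|V_i,W')=0.
\]
By \eqref{eq:bottom}, $[\bx]_a$ in turn determines $V_{-k}\triangleq(V_l)_{l\neq k}$. From \eqref{eq:tight} we obtain
\begin{equation}\label{eq:joint}
\nH(V_{-k})\leq d_k-a.
\end{equation}

The vector $\bx-\bm\rho_kx_K$ is a linear function of $(\bh_l\bx)_{l\neq k}$ with coefficients bounded in probability. Therefore $V_{-k}$ determines each $Z_j\triangleq\rd{x_j-\rho_{k,j}x_K}$, and $(V_{-k},\rd{x_K})$ determines $V_k$ and hence $W_k$. By \eqref{eq:joint}, $\nH(\rd{x_K}|V_{-k})\geq a$, so that
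\begin{equation}\label{eq:fresh}
\nH([x_K]_{\alpha^{(j)}}|V_{-k})\geq a-\alpha^{(j)}.
\end{equation}

Fix $1<j<K$ and let $\bm c=(h_{lj})_{l\neq k}$. At each time, draw a conditionally independent copy of the state given the estimates of TXs $j,\ldots,K$, the channel entries outside $\bm c$, and the line $\mathbb{C}\bm c$. The coordinate $z$ of $\bm c$ along a unit vector of this line has conditional density proportional to $|z|^{2K-4}e^{-|z-\bar z|^2/\sigma^2}$, for some center $\bar z$ and with $\sigma^{-2}\leq(K+1)P^{\alpha^{(j)}}$. This density is $O(\sigma^{-2})$ uniformly in the center. The copy $z^*$ thus satisfies $P^{-\alpha^{(j)}}\preceq|z-z^*|^2$.

In the copy, $\rho_{k,j}$ is multiplied by $z/z^*$, while the other entries of $\bm\rho_k$ and the inputs $x_j,\ldots,x_K$ are unchanged. So $Z_{>j}\triangleq(Z_l)_{l>j}$ is unchanged, and $Z_j$ together with its copy $Z_j^*$ determines $[x_K]_{\alpha^{(j)}}$. Conditioning on both state sequences and using their symmetry, we get from \eqref{eq:fresh}
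\[
\nH(Z_j|Z_{>j})=\nH(Z_j^*|Z_{>j})\geq\nH(Z_j^*|Z_j,Z_{>j})\geq\nH([x_K]_{\alpha^{(j)}}|Z_j,Z_{>j})\geq a-\alpha^{(j)}.
\]
Summing over $j$ and using \eqref{eq:joint} gives $\Lambda\leq\nH(V_{-k})\leq d_k-a$, as claimed. Finally, a tuple with sum $1+(K-1)a$ and all entries at least $a+\Lambda$ exists if and only if $a+K\Lambda\leq1$. \hfill$\blacksquare$

\end{document}
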